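\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}
\title[Short proofs for eigenvalues in gaps]{Short proofs of the generalised
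Birman-Schwinger principle and of eigenvalue asymptotics in spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P20; Secondary 47A53, 47B25}
\keywords{Birman-Schwinger principle, index of a pair of projections,
spectral gaps, Landau levels}
\sloppy

\begin{abstract}
We prove the generalised Birman-Schwinger principle, in the form given by
A.~Pushnitski, by completing a square in two ways and observing that an
injective Fredholm operator has non-positive index. Unbounded operators and
eigenvalues at the reference point need no separate treatment. Safronov's
estimates follow in a few lines. We also give a direct proof of Pushnitski's
extension of the Rozenblum-Sobolev theorem on the Landau operator with an
expanding potential, assuming only that the potential is square integrable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting eigenvalues in a gap}
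Let $M$ and $\wt M$ be lower semibounded self-adjoint operators with a compact
difference of resolvents, and let $\lambda$ lie in a gap of their essential
spectrum. Both operators may have infinitely many states below $\lambda$, but
the difference of the two numbers makes sense as an index:
\begin{equation}
\Xi(\lambda;\wt M,M)
=\ind\bigl(E_M(-\infty,\lambda),E_{\wt M}(-\infty,\lambda)\bigr).
\label{a1}
\end{equation}
In \cite{P}, A.~Pushnitski developed the calculus of this function and proved
three principal results about it: a generalised Birman-Schwinger principle,
a version of a theorem of Safronov, and an extension of a theorem of Rozenblum
and Sobolev. These are Theorems 3.1, 4.1 and 6.1 of \cite{P}; we follow the
numbering of the arXiv version. The purpose of this note is to give shorter
proofs of all three, at full strength and without using any statement
from \cite{P}.

\subsection{The Birman-Schwinger principle}
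For $\wt M=M+G^*JG$ and $\lambda\notin\sigma(M)$, the principle reads
\begin{equation}
\Xi(\lambda;\wt M,M)=\Xi(0;-J^{-1}-T(\lambda),-J^{-1}),
\qquad T(\lambda)=G(M-\lambda)^{-1}G^*.
\label{a2}
\end{equation}
It goes back to Birman \cite{Birman} and Schwinger \cite{Schwinger} for
$\lambda$ below the spectrum of $M$. Gesztesy and Makarov \cite{GM} obtained it
for trace class perturbations from spectral shift function theory.

The proof for form-compact perturbations in \cite{P} starts from a congruence
of block operators, which is available when $M$ is bounded and
$\lambda\notin\sigma(\wt M)$. A homotopy shows that this congruence preserves
the index. A norm resolvent approximation then removes the first restriction,
and a one-sided limit in $\lambda$ removes the second. All three steps rest on
a stability theorem for $\Xi$. The later extension to the essential spectrum
\cite{P2} takes \eqref{a2} as an input. We know of no shorter earlier proof in
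this generality.

Our proof uses a different congruence, which acts on the form domain and is
always invertible. It comes from the two Schur complements of
$$
\begin{pmatrix} M-\lambda & G^*\\ G & -J^{-1}\end{pmatrix}.
$$
This algebra is classical. For matrices it is Haynsworth's inertia formula
\cite{Hay}. It was used for the Birman-Schwinger principle in finite von
Neumann algebras by Kostrykin, Makarov and Skripka \cite{KMS}, and for
operators with finite Morse indices by Berkolaiko and Kuchment
\cite[Section~2]{BK}, whose argument is the closest to ours. Their dimension
count is not available in a gap or for general $J$, where the Morse indices
may be infinite. We replace it by the elementary Lemma~\ref{lma.comp}. As a
result, the stability theorem, the homotopy and both limiting procedures
disappear.

\subsection{Asymptotic problems}
The estimates behind Safronov's theorem \cite{Saf} follow from \eqref{a2} and
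the same lemma; see Section~\ref{sec.d}.

Section~\ref{sec.e}, which is independent of \eqref{a2}, concerns the Landau
operator with an expanding potential. Both \cite{RS} and \cite{P} reduce this
problem to the spectral asymptotics of Toeplitz operators. In \cite{P} this
takes an abstract diagonalisation theorem (Theorem~5.1 there), a trace
inequality of Laptev and Safarov \cite{LS}, the diamagnetic inequality and the
Birman-Schwinger principle. We neither use nor reprove these auxiliary results.
Instead we write $\Xi$ exactly as a difference of two squared Hilbert-Schmidt
norms, and evaluate each by Chebyshev's inequality for the spectral measure of
the perturbed operator in a coherent state.

\subsection{Notation}
We write $E_L(\delta)$ for the spectral projection of a self-adjoint operator
$L$ on a set $\delta$, and $N(\delta;L)$ for its rank. The Hilbert-Schmidt norm
is $\norm{\cdot}_{\frakS_2}$. For a sesquilinear form $\ell$ we put
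$\ell[u]=\ell[u,u]$. From general theory we use the spectral theorem, the KLMN
and Kato-Rellich theorems, Weyl's theorem on the essential spectrum, and the
facts that the Fredholm index is additive under composition and is unchanged by
compact perturbations.

\section{The function $\Xi$}\label{sec.b}

\subsection{The index of a pair of projections}
The facts in this subsection are standard (see \cite{ASS}); we include the
short proofs. Let $P$, $Q$ be orthogonal projections with $P-Q$ compact, and
consider
$$
F=Q|_{\Ran P}:\Ran P\to\Ran Q .
$$
Then $F^*=P|_{\Ran Q}$, and the operators
\begin{equation}
I-F^*F=P(I-Q)|_{\Ran P},\qquad I-FF^*=Q(I-P)|_{\Ran Q}
\label{b1}
\end{equation}
are compact. So $F$ is Fredholm, and its index is
$$
\ind(P,Q):=\dim(\Ran P\cap\Ker Q)-\dim(\Ran Q\cap\Ker P).
$$
This number is antisymmetric in $P$, $Q$ and additive under orthogonal sums. If
$R$ is a third projection with $Q-R$ compact, then $RQ-R$ is compact on
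$\Ran P$, which gives the chain rule
\begin{equation}
\ind(P,R)=\ind(P,Q)+\ind(Q,R).
\label{b2}
\end{equation}

\begin{lemma}\label{lma.hs}
If $(I-Q)P$ and $Q(I-P)$ are Hilbert-Schmidt, then so is their difference
$P-Q$, and
$$
\ind(P,Q)=\norm{(I-Q)P}_{\frakS_2}^2-\norm{Q(I-P)}_{\frakS_2}^2 .
$$
\end{lemma}
\begin{proof}
The two squared norms are the traces of the non-negative operators \eqref{b1}.
The non-zero eigenvalues of $F^*F$ and $FF^*$ agree, with multiplicities. Hence
everything cancels in the difference of traces except the eigenvalue $1$, which
contributes $\dim\Ker F-\dim\Ker F^*$.
\end{proof}

\subsection{Existence of $\Xi$}\label{sec.b2}
Let $M$, $\wt M$ be lower semibounded self-adjoint operators with a compact
difference of resolvents, and let $\lambda\notin\sigma_{ess}(M)$. By Weyl's
theorem, some interval $(\lambda-\e,\lambda)$ is free of both spectra. The two
projections in \eqref{a1} are therefore Riesz integrals of the resolvents over
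one and the same contour. So their difference is compact, and \eqref{a1} is
well defined.

\subsection{A comparison lemma}
\begin{lemma}\label{lma.comp}
Let $L_1$, $L_2$ be lower semibounded self-adjoint operators in a Hilbert space
$\HH$, with quadratic forms $\ell_1$, $\ell_2$. Put $E_j=E_{L_j}(-\infty,0)$
and assume that $E_1-E_2$ is compact. Suppose that there are a compact operator
$C:\Ran E_1\to\HH$ and a subspace $\LL\subset\Ran E_1$ of codimension at most
$r<\infty$ such that
$$
u+Cu\in\dom\ell_2\quad\text{and}\quad \ell_2[u+Cu]\leq\ell_1[u]
\qquad\text{for all }u\in\LL .
$$
Then $\Xi(0;L_2,L_1)\leq r$.
\end{lemma}
\begin{proof}
The operator $F_C=E_2(I+C):\Ran E_1\to\Ran E_2$ is a compact perturbation of
$E_2|_{\Ran E_1}$, so its index is $\Xi(0;L_2,L_1)$. If $0\neq u\in\LL$, then
$\ell_2[u+Cu]\leq\ell_1[u]<0$. Since $\ell_2\geq0$ on
$\dom\ell_2\cap\Ker E_2$, we get $F_Cu\neq0$. Thus
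$\ind F_C\leq\dim\Ker F_C\leq r$.
\end{proof}

For $C=0$ this is the usual variational argument, as in \cite[Theorem~2.4]{P}.
Comparing negative subspaces modulo compact operators is also a familiar idea
in the theory of the relative Morse index \cite[Chapter~2]{Abb}. What matters
below is that the lemma asks for no invertibility of $L_1$ or $L_2$, and allows
both to be unbounded.

\section{Generalised Birman-Schwinger principle}\label{sec.c}

\subsection{Statement and discussion}
Let $M$ be a lower semibounded self-adjoint operator in $\HH$ with the form
$m$. Its form domain $\D$ is a Hilbert space with the norm
$\norm{(M+\gamma)^{1/2}f}$, where $\gamma>-\inf\sigma(M)$. Let $\K$ be another
Hilbert space and let $G:\D\to\K$ be compact; in other words,
$G(M+\gamma)^{-1/2}$ is compact. Let $J$ be a bounded self-adjoint operator in
$\K$ with a bounded inverse.

By compactness, $\norm{G(M+\gamma)^{-1/2}}\to0$ as $\gamma\to\infty$. So, by
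the KLMN theorem,
$$
\wt m[f]=m[f]+(JGf,Gf),\qquad f\in\D,
$$
is the form of a lower semibounded self-adjoint operator $\wt M=M+G^*JG$, and
its form norm is equivalent to the norm of $\D$. For
$\lambda\in\R\setminus\sigma(M)$ define the compact operators
\begin{equation}
W=G\abs{M-\lambda}^{-1/2},\qquad T(\lambda)=W\sign(M-\lambda)W^* .
\label{c1}
\end{equation}
If, as in \cite{P}, $G$ is a closed operator from $\HH$ to $\K$ with
$\D\subset\Dom G$, then $W^*=\abs{M-\lambda}^{-1/2}G^*$ on $\Dom G^*$. In that
case $T(\lambda)$ is the closure of $G(M-\lambda)^{-1}G^*$.

The identity
$$
(\wt M-z)^{-1}-(M-z)^{-1}=-[G(M-\bar z)^{-1}]^*JG(\wt M-z)^{-1}
$$
shows that the difference of resolvents is compact. Since $T(\lambda)$ is
compact and $0\notin\sigma(-J^{-1})$, Section~\ref{sec.b2} applies to both
pairs of operators in the next theorem.

\begin{theorem}[{\cite[Theorem~3.1]{P}}]\label{thm.bs}
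For every $\lambda\in\R\setminus\sigma(M)$,
$$
\Xi(\lambda;\wt M,M)=\Xi(0;-J^{-1}-T(\lambda),-J^{-1}).
$$
\end{theorem}

Note that $\lambda$ is allowed to be an eigenvalue of $\wt M$.

\subsection{The proof of Theorem~\ref{thm.bs}}
1. Replacing $M$ by $M-\lambda$, we may take $\lambda=0$; write $T=T(0)$. The
operator $\abs{M}^{-1/2}$ is an isomorphism of $\HH$ onto $\D$. Hence
$$
K=\abs{M}^{-1/2}\sign(M)W^*:\K\to\D
$$
(formally, $K=M^{-1}G^*$) is compact. For $f\in\D$ and $g\in\K$ we have
\begin{equation}
m[f,Kg]=(\abs{M}^{1/2}f,W^*g)=(Gf,g),\qquad m[Kg]=(GKg,g)=(Tg,g).
\label{c2}
\end{equation}

2. In $\HH\oplus\K$ consider the operators
$$
L_1=\wt M\oplus(-J^{-1}),\qquad L_2=M\oplus(-J^{-1}-T).
$$
Their forms $\ell_1$, $\ell_2$ have the common domain $\D\oplus\K$, and their
negative spectral projections $E_1$, $E_2$ have a compact difference. On
$\D\oplus\K$ define
$$
X_1(f,g)=(f,\,g-JGf),\qquad X_2(f,g)=(f+Kg,\,g).
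$$
Each map is inverted by changing one sign, and $X_j^{\pm1}-I$ is compact in
$\D\oplus\K$. Expanding, and using \eqref{c2} for the second equality, we find
\begin{equation}
\ell_1[X_1(f,g)]=m[f]+2\Re(Gf,g)-(J^{-1}g,g)=\ell_2[X_2(f,g)].
\label{c3}
\end{equation}

3. Put $C=X_2X_1^{-1}-I$. By \eqref{c3}, $\ell_2[u+Cu]=\ell_1[u]$ for all
$u\in\D\oplus\K$. Since $L_1$ is bounded on $\Ran E_1$, this subspace is
continuously embedded in $\D\oplus\K$, and so $C:\Ran E_1\to\HH\oplus\K$ is
compact. Lemma~\ref{lma.comp} with $r=0$ gives $\Xi(0;L_2,L_1)\leq0$.
Exchanging the subscripts $1$ and $2$ gives $\Xi(0;L_1,L_2)\leq0$. By
antisymmetry,
$$
0=\Xi(0;L_2,L_1)=-\Xi(0;\wt M,M)+\Xi(0;-J^{-1}-T,-J^{-1}),
$$
which is the claim. \qed

\section{Safronov's theorem}\label{sec.d}

Let $H_0$ be a lower semibounded self-adjoint operator in $\HH$, and let
$\lambda\in\R\setminus\sigma(H_0)$. Let $V_\pm\geq0$ be self-adjoint operators
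such that $V_\pm^{1/2}$ is compact as an operator from the form domain of $H_0$
to $\HH$. Put
$$
W_\pm=V_\pm^{1/2}\abs{H_0-\lambda}^{-1/2},\qquad
T_{ij}=W_i\sign(H_0-\lambda)W_j^*,\quad i,j\in\{+,-\},
$$
and abbreviate $\Xi(V)=\Xi(\lambda;H_0+V,H_0)$.

\begin{theorem}[{\cite[Theorem~4.1]{P}}]\label{thm.saf}
Let $0<a<1$ and $r=N((a^2,\infty);T_{-+}T_{+-})$. Then
$$
\Xi\Bigl(\frac{V_+}{1+a}\Bigr)+\Xi\Bigl(\frac{-V_-}{1-a}\Bigr)-r
\leq\Xi(V_+-V_-)\leq
\Xi\Bigl(\frac{V_+}{1-a}\Bigr)+\Xi\Bigl(\frac{-V_-}{1+a}\Bigr)+r .
$$
\end{theorem}

These are the estimates from which \cite[Section~4.2]{P} derives the large
coupling asymptotics of \cite{Saf}. The reduction in step 1 below is that of
\cite{P}; only step 2 differs.

\begin{proof}
1. In $\HH\oplus\HH$ put $J=I\oplus(-I)$ and, for $s=\pm a$,
$$
S=-J-\begin{pmatrix}T_{++}&T_{+-}\\T_{-+}&T_{--}\end{pmatrix},\qquad
S_s=-J+sI-\begin{pmatrix}T_{++}&0\\0&T_{--}\end{pmatrix}.
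$$
Theorem~\ref{thm.bs} with $Gf=(V_+^{1/2}f,V_-^{1/2}f)$ gives
$\Xi(V_+-V_-)=\Xi(0;S,-J)$. Applied to each diagonal entry of $S_s$, it gives
$$
\Xi\Bigl(\frac{V_+}{1-s}\Bigr)+\Xi\Bigl(\frac{-V_-}{1+s}\Bigr)
=\Xi(0;S_s,-J+sI)=\Xi(0;S_s,-J),
$$
because $-J+sI$ and $-J$ have the same negative spectral projection.

2. The vectors $g=(g_+,g_-)$ with $g_-\in\Ran E_{T_{-+}T_{+-}}[0,a^2]$ form a
subspace of codimension $r$. On this subspace
$2\abs{(T_{+-}g_-,g_+)}\leq a\norm{g}^2$, and so
$$
(S_{-a}g,g)\leq(Sg,g)\leq(S_ag,g).
$$
Lemma~\ref{lma.comp} with $C=0$ yields $\Xi(0;S,S_a)\leq r$ and
$\Xi(0;S_{-a},S)\leq r$. Now apply \eqref{b2}.
\end{proof}

\section{A theorem of Rozenblum and Sobolev}\label{sec.e}

\subsection{Statement and discussion}
Let $B>0$, $b=B/2\pi$, and let
$$
H_0=(-i\partial_1+\tfrac12Bx_2)^2+(-i\partial_2-\tfrac12Bx_1)^2
$$
be the Landau operator in $L^2(\R^2)$. Recall (see e.g.\ \cite{RS}) that
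$H_0=\sum_{n\geq0}\Lambda_nP_n$, where $\Lambda_n=B(2n+1)$ and the $P_n$ are
orthogonal projections with $\sum_nP_n=I$. They have continuous integral
kernels satisfying
\begin{equation}
\abs{P_n(x,y)}^2=b\rho_n(x-y),\qquad
\rho_n(z)=b\,L_n(B\abs{z}^2/2)^2e^{-B\abs{z}^2/2}.
\label{e1}
\end{equation}
Here $L_n$ is the Laguerre polynomial. All we need to know about $\rho_n$ is
that it is a probability density. Put $\Lambda_{-1}=-\infty$.

Let $V\in L^2(\R^2)$ be real valued, and let $\alpha,\beta>0$,
$p=\alpha+\beta$. For $t>0$ set
$$
D_t(x_1,x_2)=(t^\alpha x_1,t^\beta x_2),\qquad V_t(x)=V(D_t^{-1}x),\qquad
H_t=H_0+V_t .
$$
By \eqref{e1},
\begin{equation}
\norm{V_tP_n}_{\frakS_2}^2=b\,t^p\norm{V}_{L^2}^2 .
\label{e2}
\end{equation}
Since $\sum_n\Lambda_n^{-2}<\infty$, the operator $V_tH_0^{-1}$ is
Hilbert-Schmidt. Thus $H_t$ is self-adjoint on $\Dom H_0$, is lower
semibounded, and coincides with the form sum. For an interval $\delta$ put
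$$
\nu_n(\delta)=b\meas\{x\in\R^2:\Lambda_n+V(x)\in\delta\}.
$$

\begin{theorem}\label{thm.rs}
For $q\geq-1$ and $\lambda\in(\Lambda_q,\Lambda_{q+1})$,
\begin{align*}
\limsup_{t\to\infty}t^{-p}\Xi(\lambda;H_t,H_0)
&\leq\sum_{0\leq n\leq q}\nu_n([\lambda,\infty))
-\sum_{n>q}\nu_n((-\infty,\lambda)),\\
\liminf_{t\to\infty}t^{-p}\Xi(\lambda;H_t,H_0)
&\geq\sum_{0\leq n\leq q}\nu_n((\lambda,\infty))
-\sum_{n>q}\nu_n((-\infty,\lambda]).
\end{align*}
For every interval $[\lambda_1,\lambda_2]\subset\R\setminus\sigma(H_0)$,
\begin{align*}
\limsup_{t\to\infty}t^{-p}N([\lambda_1,\lambda_2];H_t)
&\leq\sum_{n\geq0}\nu_n([\lambda_1,\lambda_2]),\\
\liminf_{t\to\infty}t^{-p}N((\lambda_1,\lambda_2);H_t)
&\geq\sum_{n\geq0}\nu_n((\lambda_1,\lambda_2)).
\end{align*}
\end{theorem}

All the series converge, since
$\nu_n(\delta)\leq b\norm{V}_{L^2}^2\dist(\Lambda_n,\delta)^{-2}$. For
$V\in L^1\cap L^2$ this theorem is \cite[Theorem~6.1]{P}. If also
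$\alpha=\beta=1$, the last two estimates are the main result of \cite{RS}.

The use of coherent states in semiclassical limits is well established; see
\cite{Ber,Simon} and, for Landau levels, \cite{LSY}. The integral \eqref{e7}
below is, up to a factor, $\norm{P_nV_t-V_tP_n}_{\frakS_2}^2$. That commutator
is estimated in \cite[Lemma~6.3]{P}, following a remark of Laptev and Safarov.
The shortcut here is to use the estimate for the spectral projections of $H_t$
itself.

\subsection{The contribution of one Landau level}
Define
$$
\mu_{n,t}(\delta)=t^{-p}\norm{E_{H_t}(\delta)P_n}_{\frakS_2}^2 .
$$

\begin{lemma}\label{lma.level}
Let $\delta$ be an interval, possibly unbounded, with interior $\delta^\circ$
and closure $\overline\delta$. If $d=\dist(\Lambda_n,\delta)>0$, then
\begin{gather}
\mu_{n,t}(\delta)\leq b\,d^{-2}\norm{V}_{L^2}^2\qquad\text{for all }t>0,
\label{e3}\\
\nu_n(\delta^\circ)\leq\liminf_{t\to\infty}\mu_{n,t}(\delta)
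\leq\limsup_{t\to\infty}\mu_{n,t}(\delta)\leq\nu_n(\overline\delta).
\label{e4}
\end{gather}
\end{lemma}
\begin{proof}
1. For $\psi\in\Dom H_t$, $s\in\R$ and a Borel set $\omega$, the spectral
theorem gives
\begin{equation}
\dist(s,\omega)\norm{E_{H_t}(\omega)\psi}\leq\norm{(H_t-s)\psi}.
\label{e5}
\end{equation}
Take $s=\Lambda_n$ and $\omega=\delta$, square, and sum over an orthonormal
basis of $\Ran P_n$. By \eqref{e2}, this gives \eqref{e3}.

2. The functions $k_y=b^{-1/2}P_n(\cdot,y)$ are unit vectors in $\Ran P_n$, and
$\norm{P_nf}^2=b\int\abs{(f,k_y)}^2dy$ for every $f$. Sum this over an
orthonormal basis of $\Ran E_{H_t}(\delta)$ and replace $y$ by $D_ty$. With
$\psi_y=k_{D_ty}$, we obtain
\begin{equation}
\mu_{n,t}(\delta)=b\int_{\R^2}\norm{E_{H_t}(\delta)\psi_y}^2dy .
\label{e6}
\end{equation}
Put $s(y)=\Lambda_n+V(y)$ and
$$
r_t(y)=\norm{(H_t-s(y))\psi_y}=\norm{(V_t-V(y))\psi_y}.
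$$
By \eqref{e1}, $r_t(y)^2=\int\abs{V(y+D_t^{-1}z)-V(y)}^2\rho_n(z)dz$. Therefore
\begin{equation}
\int_{\R^2}r_t(y)^2dy
=\int_{\R^2}\norm{V(\cdot+D_t^{-1}z)-V}_{L^2}^2\,\rho_n(z)dz\to0,
\quad t\to\infty,
\label{e7}
\end{equation}
by the continuity of translations in $L^2$ and dominated convergence.

3. For $0<\e<d$ let
$$
\Omega_\e^-=\{y:\dist(s(y),\R\setminus\delta)>\e\},\qquad
\Omega_\e^+=\{y:\dist(s(y),\delta)\leq\e\}.
$$
Both sets have finite measure, because $\abs{V}\geq d-\e$ on them. Apply
\eqref{e5} to the unit vector $\psi_y$ with $s=s(y)$, taking
$\omega=\R\setminus\delta$ for $y\in\Omega_\e^-$ and $\omega=\delta$ for
$y\notin\Omega_\e^+$. Since $0\leq\norm{E_{H_t}(\delta)\psi_y}\leq1$, this
gives, for all $y$,
$$
\chi_{\Omega_\e^-}(y)-\e^{-2}r_t(y)^2
\leq\norm{E_{H_t}(\delta)\psi_y}^2
\leq\chi_{\Omega_\e^+}(y)+\e^{-2}r_t(y)^2 .
$$
Integrate in $y$ and let $t\to\infty$, using \eqref{e6} and \eqref{e7}. As
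$\e\downarrow0$, the sets $\Omega_\e^-$ increase to $\{s\in\delta^\circ\}$ and
the sets $\Omega_\e^+$ decrease to $\{s\in\overline\delta\}$. This proves
\eqref{e4}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.rs}}
Take $P=E_{H_0}(-\infty,\lambda)=\sum_{0\leq n\leq q}P_n$ and
$Q=E_{H_t}(-\infty,\lambda)$. By \eqref{e3}, the operators $(I-Q)P$ and
$Q(I-P)$ are Hilbert-Schmidt, and Lemma~\ref{lma.hs} gives the exact formula
$$
t^{-p}\Xi(\lambda;H_t,H_0)
=\sum_{0\leq n\leq q}\mu_{n,t}([\lambda,\infty))
-\sum_{n>q}\mu_{n,t}((-\infty,\lambda)).
$$
Likewise, for $\delta=[\lambda_1,\lambda_2]$ or $\delta=(\lambda_1,\lambda_2)$,
$$
t^{-p}N(\delta;H_t)=t^{-p}\norm{E_{H_t}(\delta)}_{\frakS_2}^2
=\sum_{n\geq0}\mu_{n,t}(\delta).
$$
By \eqref{e3}, the terms of these series are $O((1+n)^{-2})$ uniformly in $t$.
So Fatou's lemma applies to both upper and lower limits, and \eqref{e4} yields
all four estimates. \qed

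\end{document}
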